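\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Decay Asymptotics Determine Planar Viscous Flows]{Planar Viscous Camassa-Holm and Navier-Stokes Flows Are Determined by Their Decay Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Camassa-Holm, Navier-Stokes, Oseen vortex, unique continuation, quasi-analyticity}

\begin{abstract}
We study the viscous Camassa-Holm equations in the plane, with the Navier-Stokes equations as a special case, for data of any size and any circulation. We prove that two solutions whose difference decays faster than every power of time are equal, provided the initial vorticities are integrable against $e^{|x|\ep(|x|)}$ with $\int^\infty\ep(r)\,dr/r=\infty$. Among slowly varying $\ep$ this condition is also necessary. It follows that any two distinct solutions in this class separate at an exact algebraic rate, up to a power of $\log t$, governed by the linearization at the Oseen vortex. When the circulation is not zero, the asymptotics of a non-radial flow also determine the width of the filter.
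\end{abstract}

\maketitle

\section{Introduction}

With unit viscosity, the viscous Camassa-Holm equations (VCHE) in the plane read
\begin{align*}
v_t+u\cdot\nabla v+(\nabla u)^Tv+\nabla p&=\Delta v,\\
u-\alpha^2\Delta u&=v,\\
\nabla\cdot u&=0.
\end{align*}
The operator $H_\alpha=(1-\alpha^2\Delta)^{-1}$ is called the filter. We allow $\alpha=0$, which gives the Navier-Stokes equations. The model is derived in \cite{HMR,FHT}, and its energy decay in the whole space is studied in \cite{BS}. The vorticity $\omega=\nabla\times v$ obeys
\begin{equation}\label{V}
\omega_t+u\cdot\nabla\omega=\Delta\omega,\qquad u=B(H_\alpha\omega),\qquad \omega(0)=\omega_0,
\end{equation}
where $B$ is the Biot-Savart operator. The circulation $a=\int\omega\,dx$ is conserved.

For $\alpha=0$ and $\omega_0\in L^1$, the solution approaches the Oseen vortex $at^{-1}G(x/\sqrt t)$, where $G(\xi)=\frac1{4\pi}e^{-|\xi|^2/4}$. This was shown under smallness conditions in \cite{GK,Ca} and in general by Gallay and Wayne \cite{GW2}. They computed corrections by invariant manifold methods in \cite{GW1} and found the first two sharp rates in \cite{GW2}. Expansions of high order in the whole space appear in \cite{KR,Ya}, and the fast decay of non-radial modes for large $|a|$ is studied in \cite{Ga,LWZ}. For $\alpha>0$, Bjorland \cite{Bj} computed the first two terms for small data. His aim was to compare the VCHE with the Navier-Stokes equations through their large time behavior, and he observed that the computation should extend to every order.

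This paper asks how much of a solution its asymptotics retain. Call a function of time \emph{flat} if it is $O(t^{-n})$ for every $n$. An expansion in powers and logarithms of $t$ cannot see a flat function, so the question is whether two different solutions can have a flat difference. For the heat equation this is the classical moment problem, and its answer depends on the decay of the data through the Denjoy-Carleman condition. For the Navier-Stokes equations in a bounded or periodic domain with potential force, Foias and Saut \cite{FS1,FS2} proved that the expansion determines the solution. There the linearization at the limit is self-adjoint and has discrete spectrum.

Neither property is available for (\ref{V}). In scaled variables the linearization at the vortex is $-A$, where
\[
A=-\cL+a\Lambda,\qquad \cL=\Delta+\tfrac12\xi\cdot\nabla+1,\qquad \Lambda f=BG\cdot\nabla f+Bf\cdot\nabla G .
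\]
The term $a\Lambda$ is of first order, is not small, and does not decay. The Dirichlet quotient method \cite{BT} then bounds a difference from below only by $e^{-Ct^M}$, with $M$ depending on the size of the data. (See \cite{KX} for lower bounds with general bounded drifts and for their sharpness.) Moreover, the spectrum of $A$ is discrete in $Y=L^2(G^{-1}d\xi)$, but solutions with exponential tails never enter this space. We do not know of an earlier result that excludes flat differences for $a\ne0$, even when $\alpha=0$ and the data are compactly supported.

We improve the decay of a flat difference three times:
\[
\text{flat}\ \Longrightarrow\ e^{-c(\log t)^{7/2}}\ \Longrightarrow\ e^{-ct\eta(t)^2}\ \Longrightarrow\ e^{-ct^{2M+1}} .
\]
Here $\eta$ is a slowly varying function tied to the decay of the data. The last rate contradicts the lower bound. The first step follows the Fourier method of Agmon and Nirenberg \cite{AN}. It needs a resolvent bound for $A$ on vertical lines, which we obtain one angular mode at a time by a determinant argument in the style of \cite{GoK}. The other two steps are Carleman estimates. We use the commutator calculus of \cite{EKPV}, convexified Gaussian weights as in \cite{KT}, and the bootstrap idea of \cite{FH}. A convex term in the weight absorbs the vortex, whatever its strength. The Denjoy-Carleman condition enters in the last step, where the weight is built from the Poisson kernel.

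Sections 2 and 3 contain notation and elementary lemmas. Section 4 gives pointwise bounds and the crude lower bound, and Section 5 treats the scaled equations. The three steps occupy Sections 6 and 7. Section 8 identifies the first term in which two solutions differ.

We now state the results. A function $\ep:[0,\infty)\to(0,1]$ is \emph{admissible} if it is non-increasing and $\ep(2r)/\ep(r)\to1$ as $r\to\infty$. Put
\[
L^1_\ep=\Big\{f:\int_{\R^2}e^{|x|\ep(|x|)}|f(x)|\,dx<\infty\Big\}.
\]

\begin{Theorem}\label{T1}
Let $\alpha\ge0$ and let $\ep$ be admissible. The following are equivalent.

(i) $\displaystyle\int_1^\infty\ep(r)\,\frac{dr}{r}=\infty$.

(ii) If $\omega_1,\omega_2$ solve (\ref{V}) with data in $L^1_\ep$ and $|\omega_1(t)-\omega_2(t)|_1$ is flat, then $\omega_1=\omega_2$.
\end{Theorem}

Thus uniqueness holds for compactly supported data, for exponentially decaying data, and for the weight $e^{|x|/\log|x|}$. It fails for the weight $e^{|x|/\log^2|x|}$.

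\begin{Theorem}\label{T2}
Assume (i). Let $\omega_1\ne\omega_2$ solve (\ref{V}) with data in $L^1_\ep$ and the same circulation $a$. There are $\sigma\ge\frac12$, $\nu>0$, an integer $j\ge0$, and a nonzero finite sum $\varphi$ of generalized eigenfunctions of $A$ in $Y$, with eigenvalues of real part $\sigma$, such that for $1\le p\le\infty$ and large $t$
\begin{gather*}
\Big|\omega_1(t)-\omega_2(t)-\frac1t\big(e^{-(\log t)A}\varphi\big)\Big(\frac{\cdot}{\sqrt t}\Big)\Big|_p\le Ct^{-1+\frac1p-\sigma-\nu},\\
|\omega_1(t)-\omega_2(t)|_p\asymp t^{-1+\frac1p-\sigma}(\log t)^j .
\end{gather*}
Moreover, $\sup_{x\in\mathcal D}|\omega_1(x,t)-\omega_2(x,t)|$ is not flat for any disc $\mathcal D$.
\end{Theorem}

So the asymptotics in one small disc already determine the flow. Comparing a solution with a rotation of itself, we also see that no non-radial flow in this class becomes radial faster than every power of $t$. The last theorem compares different filters, and in particular the VCHE with the Navier-Stokes equations.

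\begin{Theorem}\label{T3}
Assume (i). Let $\omega_1,\omega_2$ solve (\ref{V}) with different filter widths $\alpha_1,\alpha_2\ge0$, data in $L^1_\ep$, and nonzero circulation. If $|\omega_1(t)-\omega_2(t)|_1$ is flat, then $\omega_1=\omega_2$ and this solution is radially symmetric about a fixed point.
\end{Theorem}

These theorems concern uniqueness and exact rates. They make no claim about the convergence of asymptotic series.

\section{Notation}

We write $|\cdot|_p$ for the norm of $L^p(\R^2)$, $\jx=(1+|\xi|^2)^{1/2}$ and $\xi^\perp=(-\xi_2,\xi_1)$. The operator $B=\nabla^\perp\Delta^{-1}$ is convolution with $x^\perp/(2\pi|x|^2)$. Constants $C,c>0$ may depend on $\alpha$, $\ep$ and the solutions, but not on time. We write $f\asymp g$ if $cg\le f\le Cg$.

The scaled variables are
\[
\xi=\frac{x}{\sqrt t},\qquad\tau=\log t,\qquad\omega(x,t)=\frac1tw(\xi,\tau),\qquad u(x,t)=\frac1{\sqrt t}U(\xi,\tau),
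\]
and we use $(x,t)$ and $(\xi,\tau)$ interchangeably. Equation (\ref{V}) becomes
\begin{equation}\label{SV}
w_\tau=\cL w-U\cdot\nabla w,\qquad U=B(\cH_\tau w),\qquad\cH_\tau=(1-\alpha^2e^{-\tau}\Delta)^{-1}.
\end{equation}
The nonlinear term vanishes on radial functions, so $aG$ is an equilibrium for every $\alpha$. We have
\[
v^G:=BG=\Omega(|\xi|)\xi^\perp,\qquad\Omega(r)=\frac{1-e^{-r^2/4}}{2\pi r^2}.
\]
For two solutions we write
\[
q=\omega_1-\omega_2,\qquad d=w_1-w_2,\qquad\delta(t)=|q(t)|_1=|d(\tau)|_1 .
\]
The norm and inner product of the complex Hilbert space $Y$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Finally, $\chi_0$ is a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\section{Preliminaries}

We use the standard bounds (see \cite[Lemma 2.1]{GW1})
\begin{equation}\label{BSb}
|Bf|_4\le C|f|_{4/3},\qquad|Bf|_\infty\le C|f|_{4/3}^{1/2}|f|_4^{1/2}\le C|f|_1^{1/2}|f|_\infty^{1/2}.
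\end{equation}
If $|f|\le\jx^{-4}$ and $\int f=0$, subtracting the value of the kernel at $\xi$ gives $|Bf|\le C\jx^{-2}$. For $\alpha>0$ the filter is convolution with a radial probability density that decays exponentially on the scale $\alpha$. Hence it commutes with derivatives, contracts every $L^p$, and preserves bounds of the form $|f|\le C\jx^{-4}$, uniformly for bounded $\alpha$.

\begin{Lemma}\label{eta}
Let $\ep$ be admissible.

(a) For each $\nu>0$ we have $\ep(r)\ge c_\nu r^{-\nu}$ on $[1,\infty)$. Also $s\ep(s)\ge\frac12r\ep(r)$ whenever $s\ge r$ and $r$ is large.

(b) Given $L\ge1$, there is a smooth, positive, non-increasing, convex function $\eta$ on $[1,\infty)$ with
\[
\eta(t)\le\ep(2t^L),\qquad\eta(t)/\ep(2t^L)\to1,\qquad t\eta'(t)/\eta(t)\to0 .
\]
In particular $\int^\infty\eta\,dt/t=\infty$ under condition (i) of Theorem \ref{T1}.
\end{Lemma}

\begin{proof}
For (a), iterate the inequality $\ep(2r)\ge2^{-\nu}\ep(r)$, which holds for large $r$. For (b), let $\ep_1(t)$ be the average of $\ep(2s^Lt^L)$ against a smooth probability density supported in $1<s<2$. Put $\eta(t)=t\int_t^\infty\ep_1(s)s^{-2}\,ds$. Then $\eta\le\ep_1\le\ep(2t^L)$, and the ratios tend to one by dominated convergence. Finally $t\eta'=\eta-\ep_1$ and $\eta''=-\ep_1'/t\ge0$.
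\end{proof}

The next lemma is the source of the resolvent bound. What matters is that the exponent $\frac14$ is smaller than $\frac12$.

\begin{Lemma}\label{matrix}
Let $\Gamma\ge1$ and $0<\mu\le1$. Let $J\ge0$ and $W\ge I$ be Hermitian matrices of the same size. Suppose that $J$ has an orthonormal eigenbasis $e_k$ whose eigenvalues $\lambda_k$ are at mutual distance at least $1$, and that
\[
\langle We_k,e_k\rangle\le\Gamma,\qquad\langle Wg,g\rangle\le\Gamma\|g\|\,\|(I+J)^{1/2}g\|
\]
for all $k$ and $g$. Then for each $E\ge4\Gamma^2$ there is $x\in[E,E+\mu]$ such that
\[
\sup_{y\in\R}\|(J+iW-x-iy)^{-1}\|\le\exp(CE^{1/4}\log E),
\]
where $C$ depends only on $\Gamma$ and $\mu$.
\end{Lemma}

\begin{proof}
Put $T=J+iW$ and $D=5\Gamma\sqrt E$. Let $\nu_j=x_j+iy_j$ be the eigenvalues of $T$, with multiplicity. The numerical range of $T$ lies in the set $\{\re\ge0,\ 1\le\im\le\Gamma\sqrt{1+\re}\}$. Let $z=x+iy$ with $x\in[E,E+1]$. Then $\|(T-z)^{-1}\|\le2$ if $y\le\frac12$, and $\|(T-z)^{-1}\|\le2/D$ if $y\ge D$.

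For $y\ge\frac12$ define $\mathcal C=(T-z)(T-\bar z)^{-1}$, with eigenvalues $b_j=(\nu_j-z)/(\nu_j-\bar z)$, and
\[
S(z)=\sum_j(1-|b_j|^2)=\sum_j\frac{4yy_j}{|\nu_j-\bar z|^2}.
\]
Let $Z=(J-\bar z)^{-1}$. Since the $\lambda_k$ are separated, $\sum_ky|\lambda_k-\bar z|^{-2}\le2/y+\pi\le8$. The resolvent identity gives
\[
(I+iW^{1/2}ZW^{1/2})\,W^{1/2}(T-\bar z)^{-1}=W^{1/2}Z,
\]
and the first factor has Hermitian part at least $I$. So, in the Hilbert-Schmidt norm,
\begin{equation}\label{HS}
\|W^{1/2}(T-\bar z)^{-1}\|_{HS}^2\le\|W^{1/2}Z\|_{HS}^2=\|ZW^{1/2}\|_{HS}^2\le8\Gamma/y .
\end{equation}
We bound $S$ in two ways. First, $(T-\bar z)^{-1}=Z-iZW(T-\bar z)^{-1}$, and therefore
\begin{equation}\label{S1}
S(z)\le4y\,|\im\tr(T-\bar z)^{-1}|\le4y(8+16\Gamma).
\end{equation}
Second, $I-\mathcal C^*\mathcal C=4y\,((T-\bar z)^{-1})^*W(T-\bar z)^{-1}$. Hence $\mathcal C$ is a contraction, and $\tr(I-\mathcal C^*\mathcal C)\le32\Gamma$ by (\ref{HS}). At $z_0=x+iD$ the inverse $\mathcal C^{-1}=I+2iD(T-z_0)^{-1}$ has norm at most $5$, so
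\begin{equation}\label{S2}
S(z_0)\le-\log\det\mathcal C^*\mathcal C\le\|\mathcal C^{-1}\|^2\tr(I-\mathcal C^*\mathcal C)\le800\Gamma .
\end{equation}
For $\frac12\le y\le D$ we have $|\nu_j-\bar z_0|\le(2D/y)|\nu_j-\bar z|$, which gives $S(z)\le4(D/y)S(z_0)$. Together with (\ref{S1}) this yields $S(z)\le C\sqrt D$.

An eigenvalue with $|x_j-E|\le2$ has $1\le y_j\le D/2$, so it contributes at least $1/D$ to $S(E+iD)$. By (\ref{S2}) there are at most $CD$ such eigenvalues. We may therefore choose $x\in[E,E+\mu]$ at distance at least $c/D$ from every $x_j$. For this $x$ and $\frac12\le y\le D$ we have $|b_j|\ge cD^{-2}$, and so $-\log|b_j|\le C(\log D)(1-|b_j|^2)$. Since $\mathcal C$ is a contraction and $\|(T-\bar z)^{-1}\|\le1$,
\[
\|(T-z)^{-1}\|\le\|\mathcal C^{-1}\|\le|\det\mathcal C|^{-1}\le\exp(CS(z)\log D)\le\exp(C\sqrt D\log D).\qedhere
\]
\end{proof}

\section{Localized Solutions of the Vorticity Problem}

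For $\omega_0\in L^1$, equation (\ref{V}) has a unique global mild solution, continuous in $L^1$, and $|\omega(t)|_p\le Ct^{-1+1/p}|\omega_0|_1$ for $1\le p\le\infty$. This is proved in \cite{BA,Br} for $\alpha=0$ and in \cite[Theorem 1.1]{Bj} for $\alpha>0$. By (\ref{BSb}), $|u(t)|_\infty\le b_0t^{-1/2}$ for some $b_0$. From now on $\ep$ is admissible and all data lie in $L^1_\ep$.

\begin{Lemma}\label{point}
There is an absolute constant $\theta\in(0,1)$ such that, for all $l\ge0$ and $t>0$,
\begin{equation}\label{env}
|\nabla^lw|\le C_l\,\cE,\qquad\cE=e^{-|\xi|^2/5}+e^{-\theta|x|\ep(|x|)} .
\end{equation}
Moreover $|\nabla^lU|\le C_l$, and $|U-av^G|\le C\jx^{-2}$ for $t\ge1$.
\end{Lemma}

\begin{proof}
We first recall the Gaussian bound of Carlen and Loss \cite{CL}. Conjugating $\partial_t+u\cdot\nabla-\Delta$ by $e^{\zeta\cdot x}$ replaces the drift by the divergence free field $u+2\zeta$ and adds the potential $|\zeta|^2+u\cdot\zeta$. By Nash's bound for divergence free drifts and the maximum principle, the fundamental solution from $(y,s)$ to $(x,t)$ is at most
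\[
C(t-s)^{-1}\exp\big(-\zeta\cdot(x-y)+|\zeta|^2(t-s)+2b_0|\zeta|\sqrt t\,\big).
\]
Take $\zeta=(x-y)/2t$ and let $s\to0$ to obtain
\[
|\omega(x,t)|\le\frac Ct\int e^{-\frac{9}{40}|x-y|^2/t}\,|\omega_0(y)|\,dy .
\]
Split the integral at $|y|=|x|/20$ and use Lemma \ref{eta}(a). This gives
\begin{equation}\label{env0}
|w|\le Ce^{-0.203|\xi|^2}+Ce^{-|x|\ep(|x|)/40}.
\end{equation}
Uniformly in the filter width, $|\nabla^lU|_\infty\le C(|w|_1+|\nabla^lw|_\infty)$. Interior parabolic estimates and induction on $l$ then bound all derivatives of $w$ and $U$. The same estimates bound $t^{l/2}|\nabla^l\omega(x,t)|$ by a constant times the supremum of $|\omega|$ over $|x'-x|\le\sqrt t$, $t/2\le t'\le t$. With (\ref{env0}) and Lemma \ref{eta}(a) this proves (\ref{env}) with $\theta=1/160$.

For $t\ge1$ we have $\cE\le C_n\jx^{-n}$ for every $n$. The last claim follows because $\cH_\tau w-aG$ has mean zero and is $O(\jx^{-4})$.
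\end{proof}

Thus $w$ and $w_\tau$ are bounded in the Schwartz class for $\tau\ge0$. The next lemma uses only the bounds (\ref{env}) and the equation. It therefore also applies when $w_2=aG$, or when the two filters differ.

\begin{Lemma}\label{interp}
For $t\ge1$ and $l\ge0$,
\begin{equation}\label{I}
|\nabla^ld|\le C_l\,\delta^{1/5}\cE^{3/4},\qquad\delta(t)^3\le C\int_t^{4t/3}\delta(s)^2\,\frac{ds}s .
\end{equation}
\end{Lemma}

\begin{proof}
All derivatives of $d$ are bounded, so the Gagliardo-Nirenberg inequality gives $|\nabla^ld|_\infty\le C\delta^{4/5}$. Combine this with (\ref{env}). The second inequality holds because $\delta$ is a bounded Lipschitz function of $\tau$.
\end{proof}

\begin{Lemma}\label{lower}
If $\omega_1\ne\omega_2$ solve (\ref{V}) with the same $\alpha$, there is $M\ge1$ such that $\delta(t)\ge e^{-Ct^M}$ for $t\ge1$.
\end{Lemma}

\begin{proof}
We may assume the circulations are equal, since $\delta$ is at least their difference. Then $V=Bq$ lies in every Sobolev space $H^l$ for $t>0$. With $\mathbb P$ the Leray projection,
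\[
V_t-\Delta V=\mathcal R:=-\mathbb P\big(q\,u_1^\perp+\omega_2(H_\alpha V)^\perp\big),\qquad|\mathcal R|_2\le Ct^{-1/2}|\nabla V|_2+Ct^{-1}|V|_2 .
\]
By continuity at $t=0$, $V(t_1)\ne0$ for some $t_1\in(0,1]$. As long as $V\neq0$, the quotient $N=|\nabla V|_2^2/|V|_2^2$ satisfies $N'\le|\mathcal R|_2^2/(2|V|_2^2)$. Hence
\[
(N+t^{-1})'\le Ct^{-1}(N+t^{-1}),\qquad(\log|V|_2)'\ge-C(N+t^{-1}).
\]
So $V$ never vanishes after $t_1$, and $|V(t)|_2\ge e^{-Ct^M}$ for $t\ge1$. Since $\int d=0$, Plancherel's theorem and (\ref{I}) give $|V|_2=|Bd|_2\le C(|\xi d|_1+|d|_2)\le C\delta^{1/5}$.
\end{proof}

In Sections 5 to 7, $\omega_1\ne\omega_2$ are two solutions with the same $\alpha$ and the same circulation $a$. We fix $M$ as in Lemma \ref{lower}, put $L=2M+3$, and take $\eta$ from Lemma \ref{eta}.

\section{The Scaled Equations}

The operator $-\cL$ is self-adjoint on $Y$, since it is conjugate to the harmonic oscillator $-\Delta+|\xi|^2/16-\frac12$ on $L^2$. Its kernel is spanned by $G$, and its next eigenvalue is $\frac12$. The norm $\|f\|_*=\|(1-\cL)^{1/2}f\|$ controls $\|\nabla f\|$ and $\|\xi f\|$, and by (\ref{BSb}) it controls $|Bf|_\infty$. The operator $\Lambda$ is skew-symmetric on $Y$; see \cite{GW2} or the formulas in the proof of Lemma \ref{resolvent}.

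Our solutions need not lie in $Y$, so we truncate them. Put
\[
\rho=\theta\sqrt t\,\eta(t),\qquad\chi=\chi_0(|\xi|/\rho),\qquad f=\chi d .
\]
Note that $\rho^2\ge\sqrt t$ for large $t$. If $|\xi|\le2\rho$, then $\ep(|x|)\ge\eta$ and $|\xi|^2\le2\theta\eta|x|$. Using also Lemma \ref{eta}(a), we find for large $t$
\begin{equation}\label{trunc}
\cE\le2e^{-|\xi|^2/5}\ \text{ if }|\xi|\le2\rho,\qquad\cE\le2e^{-\rho^2/5}\ \text{ if }|\xi|\ge\rho .
\end{equation}
In particular $\cE\le Ce^{-c\rho^2}\jx^{-4}$ for $|\xi|\ge\rho$. Because $\frac34\cdot\frac15>\frac18$, it follows from (\ref{I}) that
\begin{equation}\label{equiv}
\|\jx^l\nabla^{l'}f\|\le C_{l,l'}\,\delta^{1/5},\qquad\delta\le C\|f\|+Ce^{-c\rho^2}.
\end{equation}

\begin{Lemma}\label{diff}
Each $w_i$ converges to $aG$ in the Schwartz class. With $\mu=1/20$, for large $\tau$,
\begin{gather}
\|f_\tau+Af\|\le Ce^{-\mu\tau}\|f\|_*+Ce^{-c\rho^2},\label{pert}\\
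\frac d{d\tau}\|f\|^2+\frac12\|f\|_*^2\le Ce^{-c\rho^2}.\label{energy}
\end{gather}
\end{Lemma}

\begin{proof}
The convergence is obtained as in \cite{Ca,GW2}. By Lemma \ref{point}, any sequence of translates $w_i(\tau_n+\cdot)$ with $\tau_n\to\infty$ has a subsequence converging in the Schwartz class, locally uniformly in time. The limit is bounded for $\tau\in\R$ and solves (\ref{SV}) with $\alpha=0$. In the original variables it is a Navier-Stokes solution that is continuous in $L^1\cap L^\infty$ for $t>0$, is bounded in $L^1$, and tends weakly to a point mass $a$ as $t\to0$. By \cite[Proposition 1.3]{GW2}, the only such solution is the Oseen vortex.

Next, $d_\tau=\cL d-U_1\cdot\nabla d-B(\cH_\tau d)\cdot\nabla w_2$. Multiply by $\chi$ and use $\cH_\tau-1=\alpha^2e^{-\tau}\Delta\cH_\tau$:
\begin{align*}
f_\tau+Af={}&-(U_1-av^G)\cdot\nabla f-B(\cH_\tau f)\cdot(\chi\nabla w_2-a\nabla G)\\
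&-a\alpha^2e^{-\tau}\,\nabla^\perp\cH_\tau f\cdot\nabla G+\mathrm{err}.
\end{align*}
The error consists of commutators supported in $\rho\le|\xi|\le2\rho$ and of the term $-\chi B(\cH_\tau((1-\chi)d))\cdot\nabla w_2$. By (\ref{trunc}) its norm is at most $Ce^{-c\rho^2}$. So (\ref{pert}) holds with $e^{-\mu\tau}$ replaced by
\[
\kappa(\tau)=|U_1-av^G|_\infty+\|\chi\nabla w_2-a\nabla G\|+e^{-\tau}.
\]
By (\ref{BSb}), and by (\ref{I}) applied to $w_2-aG$,
\begin{equation}\label{kappa}
\kappa\le C\big(|w_1-aG|_1+|w_2-aG|_1\big)^{1/5}+Ce^{-\tau}\longrightarrow0 .
\end{equation}
We also have $\re\langle Af,f\rangle=\langle-\cL f,f\rangle\ge\frac13\|f\|_*^2-\frac13|\int f|^2$, and $\int f=O(e^{-c\rho^2})$. This proves (\ref{energy}).

The same computation applies to the pair $(w_i,aG)$. For that pair, (\ref{energy}) and (\ref{equiv}) give $|w_i-aG|_1\le Ce^{-\tau/4}$. Inserting this in (\ref{kappa}) proves (\ref{pert}).
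\end{proof}

Let $Y_m$, $m\in\mathbb Z$, be the subspace of functions of the form $g(r)e^{im\vartheta}$ in polar coordinates. These subspaces are invariant under $A$ and orthogonal for both $\|\cdot\|$ and $\|\cdot\|_*$.

\begin{Lemma}\label{resolvent}
For all large $E$ and all $m$ there is $E_m\in[E,E+\mu]$ such that
\[
\|g\|_*\le K_E\|(A-z)g\|,\qquad K_E=\exp(CE^{1/4}\log E),
\]
whenever $g\in Y_m\cap D(\cL)$ and $\re z=E_m$. The constant $C$ depends only on $a$.
\end{Lemma}

\begin{proof}
On $Y_m$ the operator $J=-\cL$ has simple eigenvalues $|m|/2+k$, $k\ge0$. Its normalized eigenfunctions $e_k$ are multiples of $r^{|m|}L_k^{|m|}(r^2/4)e^{-r^2/4}e^{im\vartheta}$, where $L^n_k$ are the Laguerre polynomials. We have $\Lambda=0$ on $Y_0$, and there we put $W=1$. For $m\ne0$,
\[
\Lambda=im\mathcal K,\qquad\mathcal Kg=\Omega g-\tfrac12G\,(-\Delta)^{-1}g,
\]
and $\mathcal K$ is bounded and self-adjoint on $Y_m$. The inequality $|\nabla\psi|_2\ge|m|\,|\psi/r|_2$ in this mode gives
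\[
0\le\int\bar g\,(-\Delta)^{-1}g\le m^{-2}|rg|_2^2\le m^{-2}\|g\|^2 .
\]
So $W=|am|\mathcal K+1+|a|$ satisfies $1\le W\le|am|\Omega+1+|a|$. In all cases $A$ equals $J+iW$ or $J-iW$, up to an imaginary constant.

We check the hypotheses of Lemma \ref{matrix}, uniformly in $m$. Since $r\Omega$ is bounded and $\|mg/r\|\le\|\nabla g\|$, we have $\langle Wg,g\rangle\le\Gamma\|g\|\|g\|_*$ with $\Gamma=\Gamma(a)$. For $n=|m|\geq1$, the identity $L^n_k=\sum_{i\le k}L^{n-1}_i$ and orthogonality give
\[
\int_0^\infty s^{n-1}e^{-s}L_k^n(s)^2\,ds=\frac1n\int_0^\infty s^ne^{-s}L^n_k(s)^2\,ds .
\]
That is, $\langle r^{-2}e_k,e_k\rangle=1/(4|m|)$. As $\Omega\le1/(2\pi r^2)$, we get $\langle We_k,e_k\rangle\le2+2|a|$.

Apply Lemma \ref{matrix} to the compressions of $J$ and $W$ to the span of the first $N$ eigenfunctions. Let $E_m$ be a limit point, as $N\to\infty$, of the resulting abscissas. Then $\|g\|\le K_E\|(A-z)g\|$ for $\re z=E_m$ and all finite combinations $g$ of the $e_k$. By density this holds for all $g\in Y_m\cap D(\cL)$. Finally $\|g\|_*^2=\re\langle(A-z)g,g\rangle+(1+E_m)\|g\|^2$, and we enlarge $C$.
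\end{proof}

\section{Decay Beyond All Orders}

\begin{Theorem}\label{stepA}
If $\delta$ is flat, then $\delta(t)\le C\exp(-c(\log t)^{7/2})$.
\end{Theorem}

\begin{proof}
Let $\tau_0$ be large, $s=\tau-\tau_0$ and $E=\tau_0^{7/2}$. Put $F=\zeta(s)f$, where $\zeta$ is smooth, vanishes for $s\le0$ and equals $1$ for $s\ge1$. By (\ref{equiv}) and (\ref{pert}), the norms $\|\cL F\|$ and $\|F_\tau\|$ decay faster than every exponential in $\tau$. We may therefore take the Fourier transform in $\tau$ of $e^{E_ms}F_m$, where $F_m$ is the component of $F$ in $Y_m$. Lemma \ref{resolvent} and Plancherel's theorem give
\[
\int e^{2E_ms}\|F_m\|_*^2\,d\tau\le K_E^2\int e^{2E_ms}\|(\partial_\tau+A)F_m\|^2\,d\tau .
\]
Now use $E\le E_m\le E+\mu$ and $s\ge0$, sum over $m$, and insert (\ref{pert}). The quantity $I=\int e^{2Es}\|F\|_*^2\,d\tau$ is finite and satisfies
\[
I\le CK_E^2\Big(e^{-2\mu\tau_0}I+e^{2E}+\int_0^\infty e^{2(E+1)s-2c\rho^2}\,ds\Big).
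\]
The last integral is at most $1$, since $\rho^2\ge e^{\tau_0/2}e^{s/2}$. Also $\log K_E=O(\tau_0^{7/8}\log\tau_0)$, so the first term on the right can be absorbed. Hence $\int_2^3\|f\|^2\,ds\le CK_E^2e^{-2E}$. We conclude by (\ref{equiv}) and (\ref{I}).
\end{proof}

\section{Carleman Estimates and Uniqueness}

We return to the variables $(x,t)$ and write $r=|x|$. The difference satisfies
\[
Pq=-B(H_\alpha q)\cdot\nabla\omega_2,\qquad P=\partial_t-\Delta+u_1\cdot\nabla .
\]
By Lemma \ref{point}, the radial and tangential components of $u_1$ are $O(t^{-1/2}\jx^{-2})$ and $O(t^{-1/2}\jx^{-1})$. The Hessian of $\jx$ with respect to $x$ has radial eigenvalue $t^{-1}\jx^{-3}$ and tangential eigenvalue $t^{-1}\jx^{-1}$. We can thus fix $K\ge1$ so that $\psi_0=K\jx$ satisfies
\begin{equation}\label{absorb}
|u_1\cdot X|^2\le\nabla^2\psi_0(X,X)\qquad(X\in\R^2,\ t\ge1).
\end{equation}

We consider weights
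\[
\phi=h(t)+\psi(x,t)+\psi_0(x,t),\qquad t\ge t_0\ge1,
\]
that are smooth in $x$ and have locally Lipschitz time derivative. We require that $h$ is non-decreasing with $h(t_0)=0$, that $\psi\ge0$ is radial, and that
\[
|\nabla\psi|\le r/t,\qquad\nabla^2\psi\ge\beta I
\]
for some function $\beta(x,t)$ that is smooth in $x$. Define
\[
\cQ=\phi_{tt}+4\phi_r\phi_{rt}+4\phi_{rr}\phi_r^2+4\beta(\phi_r^2+\phi_t)-\Delta^2\phi+2\Delta\beta-4\beta^2 .
\]

\begin{Lemma}\label{carleman}
Let $g$ be smooth with compact support in $\R^2\times[t_0,\infty)$, vanishing near $t=t_0$, and put $F=e^\phi g$. Then
\[
\iint(\cQ-Ct^{-2})F^2\le3\iint e^{2\phi}|Pg|^2,
\]
where $C$ does not depend on $h$, $\psi$ or $t_0$.
\end{Lemma}

\begin{proof}
Write $e^\phi(g_t-\Delta g)=\mathcal AF-\mathcal SF$, where
\[
\mathcal A=\partial_t+2\nabla\phi\cdot\nabla+\Delta\phi,\qquad\mathcal S=\Delta+\phi_r^2+\phi_t .
\]
Integration by parts gives
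\[
-2\iint\mathcal AF\,\mathcal SF=\iint4\nabla^2\phi(\nabla F,\nabla F)+\big(\phi_{tt}+4\phi_r\phi_{rt}+4\phi_{rr}\phi_r^2-\Delta^2\phi\big)F^2
\]
and
\[
4\iint\beta|\nabla F|^2=\iint\big(4\beta(\phi_r^2+\phi_t)+2\Delta\beta\big)F^2-4\iint\beta F\,\mathcal SF .
\]
Since $(\mathcal SF)^2-4\beta F\,\mathcal SF\ge-4\beta^2F^2$, we obtain
\[
\iint\cQ F^2+4\iint\nabla^2\psi_0(\nabla F,\nabla F)\le\iint e^{2\phi}|g_t-\Delta g|^2 .
\]
Finally $e^\phi(g_t-\Delta g)=e^\phi Pg-u_1\cdot\nabla F+(u_1\cdot\nabla\phi)F$. We have $|u_1\cdot\nabla\phi|\le C/t$, because $\nabla\phi$ is radial and $|\nabla\phi|\le t^{-1/2}(|\xi|+K)$. Now apply (\ref{absorb}).
\end{proof}

The next lemma turns a known decay rate, hypothesis (d), into a better one.

\begin{Lemma}\label{boot}
For each $C_1$ there are constants $C_*$ and $C$, independent of $t_0$, with the following property. Let $R(t)\ge\sqrt t$ satisfy $t|R'|\le LR$, and put $\varsigma(t)=\sup_{|x|\ge R(t)}\cE^{1/4}$. Suppose that for $t\ge t_0$ and $|x|\le2R(t)$:

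(a) $\cQ\ge C_*t^{-2}$;

(b) $e^{\psi+\psi_0}\cE^{3/4}\le C_1e^{-|\xi|}$;

(c) $e^h\varsigma\le1$;

(d) $e^h\delta^{1/5}$ is bounded as $t\to\infty$.

\noindent Then $\delta(3t_0)^3\le C\exp\big(-2h(3t_0)+2h(2t_0)\big)$.
\end{Lemma}

\begin{proof}
In this proof $\chi=\chi_0(|x|/R)$. Let $\zeta(t)$ be smooth, supported in $(t_0,2t_1)$ and equal to $1$ on $[2t_0,t_1]$, with $|\zeta'|\le C/t$. For $g=\zeta\chi q$,
\[
Pg=\zeta'\chi q+\zeta[P,\chi]q-\chi B(H_\alpha g)\cdot\nabla\omega_2-\zeta\chi B\big(H_\alpha((1-\chi)q)\big)\cdot\nabla\omega_2 .
\]
We estimate the $L^2(\R^2)$ norm of $e^\phi$ times each term.

By (\ref{I}) and (b), the first is at most $Ct^{-3/2}e^h\delta^{1/5}$, and it vanishes on $[2t_0,t_1]$. The commutator is bounded by $Ct^{-2}\cE$ and is supported in $R\le|x|\le2R$. By (b) and (c) it contributes at most $Ct^{-3/2}$. For the last two terms, (b) and (\ref{env}) give $|e^{\psi+\psi_0}\chi\nabla\omega_2|_4\le Ct^{-5/4}$. Also
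\[
|g|_{4/3}\le|e^{-\psi_0}|_4|e^{\psi_0}g|_2\le Ct^{1/4}e^{-h}|F|_2,\qquad|(1-\chi)q|_{4/3}\le Ct^{-1/4}\varsigma .
\]
By (\ref{BSb}), these terms contribute at most $Ct^{-1}|F|_2$ and $Ct^{-3/2}$.

Apply Lemma \ref{carleman}, with $C_*$ large enough to absorb all multiples of $\iint t^{-2}F^2$. By (d), the contribution of $[t_1,2t_1]$ tends to zero as $t_1\to\infty$. We obtain
\[
\int_{3t_0}^{4t_0}t^{-2}|e^\phi\chi q|_2^2\,dt\le Ct_0^{-2}e^{2h(2t_0)} .
\]
By the Cauchy-Schwarz inequality and (c), $\delta\le Ce^{-h}(t^{1/2}|e^\phi\chi q|_2+1)$. The second inequality in (\ref{I}) completes the proof.
\end{proof}

We apply Lemma \ref{boot} twice. The first weight is Gaussian.

\begin{Theorem}\label{stepB}
If $\delta$ is flat, then $\delta(t)\le Ce^{-c_0t\eta(t)^2}$ for some $c_0>0$.
\end{Theorem}

\begin{proof}
Let $t_0$ be large, $s=\log(t/t_0)$ and $\lambda=\rho(t_0)/20$. Take $R=\rho\sqrt t$ and
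\[
th_t=n:=(\lambda+Ks)^2,\qquad\psi=\frac{|\xi|^2}8,\qquad\beta=\frac{1-\omicron}{4t},\qquad\omicron=\frac K{2\sqrt n}.
\]
Write $y=|\xi|$, $\psi+\psi_0=\Phi(y)$ and $\Phi'=y/4+\varpi$. Then $0\le\varpi\le K$ and $\Phi''\ge\frac14$. We have
\[
t\phi_t=n-\tfrac12y\Phi',\qquad t^2\phi_{tt}=n_s-n+\tfrac34y\Phi'+\tfrac14y^2\Phi'',\qquad t^{3/2}\phi_{rt}=-\tfrac12(\Phi'+y\Phi'').
\]
The terms $\Delta^2\phi$ and $\beta^2$ are $O(t^{-2})$, and $\Delta\beta=0$. Substituting,
\begin{align*}
t^2\cQ&=n_s-\omicron n+\frac{\omicron y^2}{16}-\frac{y\varpi}4+(4\Phi''-1-\omicron)\varpi^2+O(1)\\
&\ge n_s-\omicron n-\frac{K^2}{4\omicron}-C=K\sqrt n-C\ge K\lambda-C .
\end{align*}
So (a) holds for large $t_0$. Hypothesis (b) follows from (\ref{trunc}), with $C_1$ depending only on $K$.

For (c), note that $h\le2\lambda^2s+K^2s^3$ and $\rho^2\ge\rho(t_0)^2e^{s/2}$. Hence $h\le\rho^2/50$ for large $t_0$, while $\varsigma\le2e^{-\rho^2/20}$ by (\ref{trunc}). Hypothesis (d) follows from Theorem \ref{stepA}, since $h=O((\log t)^3)$. Finally $h(3t_0)-h(2t_0)\ge\lambda^2\log\frac32$, and $\lambda^2$ is a fixed multiple of $t_0\eta(t_0)^2$.
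\end{proof}

The second weight has bounded slope in $x$. Its time derivative starts at a very large value and then decreases, at a speed limited by that slope.

\begin{Theorem}\label{stepC}
If $\int_1^\infty\ep(r)\,dr/r=\infty$, then $\delta$ is not flat.
\end{Theorem}

\begin{proof}
Suppose that $\delta$ is flat. Fix $0<b\le\theta/4$ with $2b^2\le c_0/5$. Let $\nu_0\le1/10$ be a small absolute constant, chosen below. For large $t_0$ put $\lambda=t_0^M$ and
\[
\gamma=\nu_0b\eta,\qquad k(t)=b\eta(t)+\Big(\lambda-\frac1{32}\int_{t_0}^t\gamma(t')\frac{dt'}{t'}\Big)_+,\qquad\ell(t)=t_0k(t_0)+\int_{t_0}^tk .
\]
By Lemma \ref{eta}, for large $t_0$ and all $t\ge t_0$,
\[
0\le-tk_t\le\frac\gamma{16},\qquad0\le-t\gamma_t\le\gamma,\qquad\gamma_{tt}\ge0,\qquad\frac{K+1}{\sqrt t}\le\gamma\le\nu_0k .
\]
It follows that $kt\le\ell\le2kt$. With $s=r/\ell$ and $\Psi(s)=\int_0^s\arctan s'\,ds'$, take
\[
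h=\int_{t_0}^tk^2,\qquad\psi=\gamma\ell\,\Psi(s),\qquad\beta=\frac{\gamma}{\ell(1+s^2)},\qquad R=t^L .
\]
Then $\psi_r=\gamma\arctan s\le r/t$, $\psi_{rr}=\beta$ and $\psi_r/r\ge\beta$, so the weight is of the required form.

\emph{Hypothesis (a).} Since $\Psi-s\Psi'=-\frac12\log(1+s^2)$,
\begin{align*}
\psi_t&=\gamma_t\ell\Psi-\tfrac12\gamma k\log(1+s^2),\\
\psi_{tt}&=\gamma_{tt}\ell\Psi-\tfrac12(2\gamma_tk+\gamma k_t)\log(1+s^2)+\beta k^2s^2\ \ge\ \beta k^2s^2 .
\end{align*}
The main part of $\cQ$ is therefore
\[
h_{tt}+\psi_{tt}+4\beta h_t\ge-\frac{\gamma k}{8t}+\beta k^2(s^2+4)\ge-\frac{\gamma k}{8t}+\frac{\gamma k^2}\ell\ge\frac{3\gamma k}{8t}.
\]
The terms $\partial_t^2\psi_0$, $4\phi_{rr}\phi_r^2$ and $4\beta\phi_r^2$ are nonnegative. For the remaining terms we have, with absolute constants,
\[
|\phi_r|\le3\gamma,\qquad|\phi_{rt}|\le\frac{C\gamma}t,\qquad\beta|\psi_t|+\beta|\partial_t\psi_0|\le\frac{C\gamma^2}t,
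\]
\[
|\Delta^2\psi|+|\Delta\beta|\le\frac{C\gamma}{\ell^3}\le\frac C{t^2},\qquad\beta^2\le\frac1{t^2},\qquad|\Delta^2\psi_0|\le\frac{CK}{t^2}.
\]
Hence $\cQ\ge(\frac38-C\nu_0)\gamma k/t-CKt^{-2}$. Fix $\nu_0$ with $C\nu_0\le\frac18$. Then $t^2\cQ\ge t\gamma^2-CK$, which gives (a) for large $t_0$.

\emph{Hypothesis (b).} We have $\psi\le|\xi|^2/20$ and $\psi\le2\gamma r$. For $r\le2t^L$ we have $\ep(r)\ge\eta$, so $\cE^{3/4}\le e^{-3|\xi|^2/20}+e^{-3\theta\eta r/4}$. Use the first bound on $\psi$ for the first term. For the second, use
\[
\psi+\psi_0+|\xi|\le K+3\gamma r\le K+\tfrac34\theta\eta r .
\]
This gives (b), with $C_1$ depending only on $K$.

\emph{Hypothesis (c).} We have $h\le(\lambda+1)^2t\le4t^{2M+1}$. By Lemma \ref{eta}(a), $\varsigma\le\exp(-t^{L-1})=\exp(-t^{2M+2})$ for large $t$.

\emph{Hypothesis (d).} This is the only place where the divergence of the integral is used. It implies that $k=b\eta$ for all sufficiently large $t$. Therefore $h\le2b^2t\eta^2+O(1)$ as $t\to\infty$, and (d) follows from Theorem \ref{stepB}.

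Now $h(3t_0)-h(2t_0)\ge t_0(\lambda-1)^2$. Lemma \ref{boot} gives $\delta(3t_0)^3\le C\exp(-t_0^{2M+1})$ for all large $t_0$. This contradicts Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Solutions with a flat difference have equal circulations. So Theorem \ref{stepC} shows that (i) implies (ii).

For the converse we use Ingham's construction \cite{In}. If the integral converges, the numbers $\varrho_j=2e\,\ep(\sqrt j)/j$, $j\ge1$, have a finite sum $\varrho$. The function
\[
\Theta(s)=\prod_{j\ge1}\frac{\sin\varrho_js}{\varrho_js}
\]
has $\Theta(0)=1$, and its Fourier transform is supported in $[-\varrho,\varrho]$. If $s\ge2$ and $j\le2s\ep(s)$, then $\varrho_js\ge e$. Hence $|\Theta(s)|\le Ce^{-2|s|\ep(|s|)}$.

Let $g$ be the angular average of $\Theta(x_1)\Theta(x_2)\cos(3\varrho x_1)$. Then $g(0)=1$ and $|g(x)|\le Ce^{-2|x|\ep(|x|)}$, so $g\in L^1_\ep$. Its Fourier transform is supported in the annulus $2\varrho\le|\zeta|\le5\varrho$, so $|e^{t\Delta}g|_1\le Ce^{-ct}$. For every $a$ and $\alpha$, the radial functions $e^{t\Delta}(aG)$ and $e^{t\Delta}(aG+g)$ are distinct solutions of (\ref{V}) with a flat difference.
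\end{proof}

\section{The First Nonvanishing Order}

In this section we assume (i). The operator $\Lambda$ costs one order in the scale of spaces defined by the powers of $(1-\cL)^{1/2}$. So $A$ has compact resolvent, $-A$ generates an analytic semigroup on $Y$, and each left half-plane contains finitely many eigenvalues of $A$. The generalized eigenfunctions lie in the domain of every power of $\cL$, hence in the Schwartz class. They are also real analytic, because together with their stream functions they solve an elliptic system with analytic coefficients. Let $X_\sigma$ be the span of those whose eigenvalues have real part $\sigma$.

\begin{Lemma}\label{leading}
Let $\omega_1\ne\omega_2$ have the same $\alpha$ and the same circulation. There are $\sigma\ge\frac12$, $\nu>0$ and $0\ne\varphi\in X_\sigma$ such that
\[
d(\tau)=e^{-\tau A}\varphi+O(e^{-(\sigma+\nu)\tau})
\]
in $L^1(\jx\,d\xi)$ and in $C^l_b$ for every $l$. For some integer $j\ge0$, every norm of $e^{-\tau A}\varphi$ in $X_\sigma$ is comparable to $\tau^je^{-\sigma\tau}$ for large $\tau$.
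\end{Lemma}

\begin{proof}
Let $\sigma$ be the supremum of the numbers $s$ with $\|f\|=O(e^{-s\tau})$. It is positive by (\ref{energy}), and finite by (\ref{equiv}) and Theorem \ref{T1}. For $0<s<\sigma$, (\ref{energy}) gives $\int_\tau^\infty\|f\|_*^2=O(e^{-2s\tau})$. By (\ref{pert}),
\[
\int^\infty e^{(\sigma+\mu/3)\tau}\|f_\tau+Af\|\,d\tau<\infty .
\]
Choose $0<\nu<\mu/6$ so that no eigenvalue has real part in $(\sigma,\sigma+3\nu)$. Let $\Pi$ be the spectral projection for the eigenvalues of real part at most $\sigma$. Then, for $\tau\ge0$,
\[
\|e^{-\tau A}(1-\Pi)\|\le Ce^{-(\sigma+2\nu)\tau},\qquad\|e^{\tau A}\Pi\|\le Ce^{(\sigma+2\nu)\tau}.
\]
By Duhamel's formula, $\varphi=\lim_{\tau\to\infty}e^{\tau A}\Pi f(\tau)$ exists and $\|f-e^{-\tau A}\varphi\|\le Ce^{-(\sigma+2\nu)\tau}$. The definition of $\sigma$ forces $\varphi\ne0$ and $\varphi\in X_\sigma$. An eigenfunction with nonzero eigenvalue has mean zero, so $\sigma\ge\frac12$.

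By (\ref{trunc}) the same bound holds for $d-e^{-\tau A}\varphi$ in $L^1(\jx\,d\xi)$. All derivatives of this remainder are bounded, so interpolation gives the bound in $C^l_b$ with $\nu$ in place of $2\nu$. The last claim follows from the Jordan form of $A$ on $X_\sigma$.
\end{proof}

\begin{Corollary}\label{profile}
Along some sequence $\tau_n\to\infty$, the functions $\tau^{-j}e^{\sigma\tau}d(\tau)$ converge in the norms of Lemma \ref{leading} to a nonzero element $\varphi_*$ of $X_\sigma$.
\end{Corollary}

\begin{proof}
The space $X_\sigma$ has finite dimension.
\end{proof}

We will translate solutions below. This is harmless, since translations map $L^1_\ep$ into $L^1_{\ep/2}$.

\begin{proof}[Proof of Theorem \ref{T2}]
The two estimates are Lemma \ref{leading} in the original variables. Suppose that $q$ is flat uniformly on a disc, which we may center at the origin. All derivatives of $q$ are bounded for $t\ge1$, so by interpolation every $\nabla^lq(0,t)$ is flat. Hence so is every $\nabla^ld(0,\log t)$. The analytic function $\varphi_*$ then vanishes to infinite order at the origin, which is impossible.
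\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The kernel of $BH_\alpha$ is odd, so first moments are conserved. Since $a\ne0$, we may translate so that $w=w_1$ has zero first moments. Write $\cH^1,\cH^2$ for the two scaled filters and $\{f,g\}=\nabla^\perp f\cdot\nabla g$.

By (\ref{I}), the difference $w_1-w_2$ is flat in the Schwartz class. Its time derivative is flat in $L^\infty$, by interpolation with the bounded second time derivative. Subtracting the two equations, we find that
\[
B\big((\cH^1-\cH^2)w\big)\cdot\nabla w=(\alpha_1^2-\alpha_2^2)e^{-\tau}\{\cH^1\cH^2w,w\}
\]
is flat in $L^\infty$. Since $\{w,w\}=0$, the same is true of $\{\mathcal M_\tau w,w\}$, where
\[
\mathcal M_\tau=\frac{e^\tau(\cH^1\cH^2-1)}{\alpha_1^2+\alpha_2^2}=\Big(1-\frac{\alpha_1^2\alpha_2^2}{\alpha_1^2+\alpha_2^2}e^{-\tau}\Delta\Big)\Delta\cH^1\cH^2 .
\]
Note that $\mathcal M_\tau\to\Delta$ as an operator from $C^{l+4}_b$ to $C^l_b$.

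Suppose that some rotation $w'$ of $w$ differs from $w$. It solves the same equation, and $\{\mathcal M_\tau w',w'\}$ is also flat. With $d=w-w'$, the sum $\{\mathcal M_\tau d,w\}+\{\mathcal M_\tau w',d\}$ is therefore flat. Multiply by $\tau^{-j}e^{\sigma\tau}$ and apply Corollary \ref{profile} to the pair $(w,w')$. Both solutions tend to $aG$ with $a\neq0$, so
\[
\{\Delta\varphi_*,G\}+\{\Delta G,\varphi_*\}=0 .
\]
With $r=|\xi|$ we have $\partial_r\Delta G=(r^2/4-2)\partial_rG$. The last identity thus says that $\Delta\varphi_*-(r^2/4-2)\varphi_*$ is radial. Like $d$, the function $\varphi_*$ has zero average on each circle about the origin. Hence $(-\Delta+r^2/4)\varphi_*=2\varphi_*$.

This eigenspace of the harmonic oscillator is spanned by $\partial_1G$ and $\partial_2G$. But $\varphi_*$ inherits zero first moments from $d$, so $\varphi_*=0$, a contradiction. Therefore $\omega_1$ is radial. It then solves (\ref{V}) for every filter width, and Theorem \ref{T1} with $\alpha=\alpha_2$ gives $\omega_1=\omega_2$.
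\end{proof}

\end{document}
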